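# A short proof of the large deviation principle for the Allen–Cahn equation with transport noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heida and Röger proved a small-noise large deviation principle (LDP) in Hölder spaces for the Allen–Cahn equation with Stratonovich transport noise. Their proof passes through an LDP for stochastic flows and a transformation to a random PDE. We derive the theorem directly from Girsanov's theorem and one a priori estimate based on Duhamel's formula. The proof uses no flows and no large deviation theorem, and it gains one spatial derivative.

## 1. The result

### Setting

Let $U\subset\mathbb R^n$ be bounded and open with smooth boundary. For non-integer $a=m+\delta>0$, where $m=\lfloor a\rfloor$, write $C^a=C^{m,\delta}(\bar U)$, with norm $\|\cdot\|_a$. For $a<4$, let $C^a_\nu\subset C^a$ be defined by the conditions $\partial_\nu g=0$ if $a>1$, and also $\partial_\nu\Delta g=0$ if $a>3$.

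Let $B_1,B_2,\dots$ be independent Brownian motions, with their augmented filtration. Let $X=(X^{(i)})_{i\ge0}$ be deterministic measurable vector fields on $[0,T]\times\mathbb R^n$ that vanish for $x\notin U$. Write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the product and norm of $\ell^2$, and put
$$L_i=X^{(i)}\cdot\nabla,\qquad Lu=(L_iu)_{i\ge0},\qquad Y_t=(t,\sqrt\sigma B_1(t),\sqrt\sigma B_2(t),\dots).$$
With $X_\sigma(t,x)=\int_0^t\langle X(s,x),dY_s\rangle$ and $F(u)=u-u^3$, the equation is
$$du=(\Delta u+F(u))\,dt+\nabla u\cdot X_\sigma(\circ dt),\qquad \partial_\nu u=0,$$
with a fixed deterministic initial value $u_0$. Its Itô form is
$$du=(\Delta u+h)\,dt+\langle Lu,dY\rangle,\qquad h=F(u)+\frac\sigma2\sum_{i\ge1}L_i^2u. \tag{1}$$
For a control $f\in H=L^2(0,T;\ell^2)$, put $J(f)=\frac12\int_0^T|f|^2\,dt$ and $\bar f=(1,f_1,f_2,\dots)$. The controlled equation is
$$v_t=u_0+\int_0^t\big(\Delta v+F(v)+\langle Lv,\bar f\rangle\big)\,ds,\qquad\partial_\nu v=0. \tag{2}$$

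**Theorem 1.** *Let $2<r<q<4$ be non-integers and let $0<\gamma<\frac12$. Assume that $X(t,\cdot)$ is bounded in $C^{q-1}(\mathbb R^n;\ell^2)$, uniformly in $t$. Let $u^\sigma$ be adapted solutions of (1) with paths in $C([0,T];C^q_\nu)$. Then for each $f\in H$, equation (2) has a unique solution $v^f\in C([0,T];C^2(\bar U))$, and it belongs to*
$$E=C([0,T];C^r_\nu)\cap C^\gamma([0,T];C^{r-1}).$$
*As $\sigma\to0$, the family $u^\sigma$ satisfies the LDP in $E$ with speed $1/\sigma$ and good rate function*
$$I(v)=\inf\{J(f):v^f=v\}.$$

### The theorem of Heida and Röger is a special case

In [HR], the drift $X^{(0)}$ and the covariance $\sum_{i\ge1}X^{(i)}(t,x)X^{(i)}(t,y)^T$ are local characteristics of class $C^{k,\alpha}$ in Kunita's sense [K], with $k\ge4$. The trace of the covariance is the Gram kernel of $x\mapsto(X^{(i)}(t,x))_{i\ge1}$. By the criterion for mean-square differentiability, $X$ is therefore bounded in $C^{k,\alpha}(\mathbb R^n;\ell^2)$.

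As in [HR], the solutions are those of [RW, Theorem 4.1]. They are adapted to the noise and have paths in $C([0,T];C^{3,\beta})$ for every $\beta<\alpha$. The second boundary condition is automatic for such solutions. Indeed, $X$ and $DX$ vanish on $\partial U$, so $u$, $h$ and $Lu$ have zero normal derivative. Applying $\partial_\nu$ to (1) then gives $\int_0^t\partial_\nu\Delta u\,ds=0$ for all $t$. (In particular, this setting presupposes compatible initial data.)

Take $r=3+\beta<q<3+\alpha$. Theorem 1 gives the LDP in
$$C([0,T];C^{3,\beta})\cap C^{\gamma}([0,T];C^{2,\beta})\qquad\text{for all }\beta<\alpha,\ \gamma<\tfrac12 .$$
By continuous inclusion it also holds, with the same rate function, in
$$C([0,T];C^{2,\beta})\cap C^{\gamma}([0,T];C^{1,\beta}).$$
The case $\gamma=\beta$ is [HR, Theorem 2.6]. A time exponent below $\frac12$ is also required in the proof there [HR, §5]. This restriction is necessary, because a nonzero Itô integral is not $\frac12$-Hölder.

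### Previous work and what is new

The proof in [HR] is the only one I know in these spaces. It upgrades the flow LDP of Budhiraja, Dupuis and Maroulas [BDM] to Hölder norms in time, passes from Itô to Stratonovich flows, and transforms (1) into a PDE with random coefficients. It then proves continuity of the solution in the flow by variable-coefficient Schauder theory, and identifies the resulting rate function.

Theewis and Veraar [TV] and Theewis [T] prove general LDPs that allow transport noise, including Stratonovich noise in [T]. Their results hold in Hilbert energy spaces and do not give the topology above.

What is new here is a direct proof, consisting of Lemma 2 and Proposition 3, together with the additional derivative. Lemma 2 is an elementary variant of the weak convergence method [BD]. It uses Föllmer's drift [F] (see also [Le]) and compactness of individual sample paths. A reduction of the LDP to a priori bounds also appears in [T]. Proposition 3 adapts the semigroup proof of Schauder estimates [Lu] to the $L^p(\Omega)$-valued Hölder norms used in [M, DL].

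### Tools

We use Itô's formula, Girsanov's theorem, martingale representation, the Burkholder–Davis–Gundy (BDG) inequality, Kolmogorov's criterion, and the usual product and interpolation inequalities for Hölder norms.

The only regularity theory needed concerns the deterministic Neumann heat semigroup $P_t$. For $t>0$ it maps $L^2(U)$ continuously into $C^\infty(\bar U)$. For non-integers $0<a\le b<4$ it satisfies
$$\|P_tg\|_b\le Ct^{-(b-a)/2}\|g\|_a\qquad(g\in C^a_\nu,\ 0<t\le T+1). \tag{3}$$
This is the standard smoothing estimate for an analytic semigroup, since $C^a_\nu=D_A(a/2,\infty)$ for the Neumann Laplacian $A$ on $C(\bar U)$. See [Lu, §§2.2 and 3.1.5].

## 2. Large deviations from a moment bound

Give $S_N=\{f\in H:J(f)\le N\}$ its weak topology, which is compact and metrizable. Let $\mathcal A_N$ be the set of predictable processes with paths in $S_N$. For $f\in\mathcal A_N$, set $W=B-\sigma^{-1/2}\int_0^\cdot f\,dt$ and
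$$\frac{d\mathbb P^f}{d\mathbb P}=\exp\Big(\frac1{\sqrt\sigma}\int_0^T\langle f,dB\rangle-\frac{J(f)}\sigma\Big)=\exp\Big(\frac1{\sqrt\sigma}\int_0^T\langle f,dW\rangle+\frac{J(f)}\sigma\Big). \tag{4}$$
By Girsanov's theorem, the $W_i$ are independent Brownian motions under $\mathbb P^f$.

**Lemma 2.** *Let $E'\subset E$ be a compact embedding of Banach spaces, and let $u^\sigma$ be $\mathcal F_T$-measurable $E$-valued random variables. Suppose that $\mathcal R:E\times H\to[0,\infty)$ has the following properties.*

*(i) It is continuous on each $E\times S_N$, and $\mathcal R(\cdot,f)$ has at most one zero for each $f$.*

*(ii) There are $\sigma_0>0$ and constants $C_N$ such that*
$$\mathbb E^f\big[\|u^\sigma\|_{E'}+\sigma^{-1/2}\mathcal R(u^\sigma,f)\big]\le C_N\qquad(\sigma\le\sigma_0,\ f\in\mathcal A_N).$$

*Then $\mathcal R(\cdot,f)$ has exactly one zero $v^f$, and $u^\sigma$ satisfies the LDP in $E$ with good rate function $I(v)=\inf\{J(f):v^f=v\}$.*

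*Proof.* Given $N$ and $\delta>0$, Markov's inequality yields a compact set $K\subset E$ and a constant $C$ such that
$$G_{\sigma,f}=\{u^\sigma\in K,\ \mathcal R(u^\sigma,f)\le C\sqrt\sigma\}$$
has $\mathbb P^f$-probability at least $1-\delta$, for all $\sigma\le\sigma_0$ and $f\in\mathcal A_N$. By compactness and continuity:

$(*)$ Every sequence in $K\times S_N$ along which $\mathcal R\to0$ has a subsequence converging to a zero of $\mathcal R$ in $K\times S_N$.

*Existence and goodness.* Take a deterministic $f\in S_N$ and $\delta=\frac14$. Pick one sample point from each $G_{\sigma,f}$ and let $\sigma\to0$. Then $(*)$ gives a zero $v^f\in K$. By $(*)$ again, $\{v^f:f\in S_N\}$ is compact. Hence so is $\{I\le c\}=\bigcap_{N>c}\{v^f:f\in S_N\}$.

*Lower bound.* With the same $f$ and $\delta$, let $O$ be an open set containing $v^f$. By $(*)$ and uniqueness, $G_{\sigma,f}\subset\{u^\sigma\in O\}$ for small $\sigma$. Under $\mathbb P^f$, the integral $\int_0^T\langle f,dW\rangle$ is a centred Gaussian, so it is nonpositive with probability at least $\frac12$. Intersecting these two events and using (4), we get
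$$\mathbb P(u^\sigma\in O)\ge\tfrac14e^{-J(f)/\sigma}.$$

*Upper bound.* Let $A\subset E$ be closed and put $\Gamma=\{u^\sigma\in A\}$. Suppose that $\mathbb P(\Gamma)\ge e^{-c/\sigma}$ along a sequence $\sigma\to0$. It suffices to show that $\inf_AI\le N$ for every $N>c$.

Let $\mathbb Q=(1-\sigma)\mathbb P(\,\cdot\mid\Gamma)+\sigma\mathbb P$. Its density process $Z$ lies between $\sigma$ and $e^{c/\sigma}$. Martingale representation therefore gives $dZ=\sigma^{-1/2}Z\langle g,dB\rangle$ with $\mathbb E_{\mathbb Q}J(g)<\infty$. Thus $Z_T$ has the form (4) with $g$ in place of $f$, and
$$\mathbb E_{\mathbb Q}J(g)=\sigma\,\mathbb E_{\mathbb Q}\log Z_T\le c.$$
Put $f_t=g_t\mathbf 1\{\frac12\int_0^t|g|^2\le N\}$. Then $f\in\mathcal A_N$, and the densities of $\mathbb P^f$ and $\mathbb Q$ agree on $\{J(g)\le N\}$. Hence
$$\mathbb P^f(\Gamma)\ge\mathbb Q(\Gamma\cap\{J(g)\le N\})\ge1-\sigma-c/N.$$
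Fix $\delta<1-c/N$. For small $\sigma$ in our sequence, $\Gamma$ meets $G_{\sigma,f}$. Evaluate $(u^\sigma,f)$ at one point of each intersection. By $(*)$, $\mathcal R$ has a zero in $A\times S_N$, so $\inf_AI\le N$. ∎

## 3. The a priori estimate

Let $\sigma\le1$ and $f\in\mathcal A_N$, and write $u=u^\sigma$. From now on $L^p=L^p(\Omega,\mathbb P^f)$ with $p\ge2$. Setting $W_0=0$, we have $dY=\bar f\,dt+\sqrt\sigma\,dW$. The Cauchy–Schwarz, BDG and Minkowski inequalities give, for predictable $g$,
$$\Big\|\int_s^t\langle g,dY\rangle\Big\|_{L^p}^2\le C_{N,p}\int_s^t\|g_\theta\|_{L^p}^2\,d\theta. \tag{5}$$

### Hölder norms with the expectation inside

For $a=m+\delta$, let $\mathcal D_a$ consist of the functionals
$$g\mapsto\partial^\mu g(x)\quad(|\mu|\le m),\qquad g\mapsto\frac{\partial^\mu g(x)-\partial^\mu g(y)}{|x-y|^\delta}\quad(|\mu|=m),$$
where $x\ne y$ range over $\bar U$. We may take $\|g\|_a=\sup_{\Lambda\in\mathcal D_a}|\Lambda g|$. For a random function $g$, real or $\ell^2$-valued, define
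$$[\![g]\!]_a=\sup_{\Lambda\in\mathcal D_a}\|\Lambda g\|_{L^p}.$$
Kolmogorov's criterion in $x$ gives
$$\big\|\,\|g\|_b\big\|_{L^p}\le C[\![g]\!]_a\qquad\text{if $b<a$ and $p$ is large enough.} \tag{6}$$

Estimate (3) also holds for the norms $[\![\cdot]\!]$. To see this, apply it to the deterministic function $\mathbb E^f\langle\xi,g\rangle$, and take the supremum over $\xi$ in the unit ball of $L^{p/(p-1)}$.

Fix $\varepsilon>0$ such that $[q-\varepsilon,q+\varepsilon]$ contains no integer. For $\Lambda\in\mathcal D_q$, let $d=|x-y|$ if $\Lambda$ is a quotient, and $d=1$ otherwise. Then $d^{\mp\varepsilon}\Lambda\in\mathcal D_{q\pm\varepsilon}$. Use (3) with $b=q\pm\varepsilon$ and keep the better of the two bounds. For $j=1,2$ and random $g\in C^{q-j}_\nu$, this gives
$$\|\Lambda P_tg\|_{L^p}\le Ct^{-j/2}\omega(t)\,[\![g]\!]_{q-j},\qquad\omega(t)=\min\Big(\frac t{d^2},\frac{d^2}t\Big)^{\varepsilon/2}. \tag{7}$$
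Whatever the value of $d$,
$$\int_0^\infty\omega(t)^2\,\frac{dt}t\le\int_0^\infty\omega(t)\,\frac{dt}t=\frac4\varepsilon. \tag{8}$$

**Proposition 3.** *For every large $p$ there are $\sigma_0>0$ and constants $C_N$ such that, for all $\sigma\le\sigma_0$, $f\in\mathcal A_N$ and $s,t\in[0,T]$,*
$$[\![u_t]\!]_q\le C_N,\qquad[\![u_t-u_s]\!]_{q-1}\le C_N|t-s|^{1/2}.$$

The idea is that the semigroup recovers exactly the derivatives lost in $Lu$ and $L_i^2u$. The noise terms can then be absorbed because $\sigma$ is small. The control term is made small by an exponential weight.

*Proof.* **Step 1: maximum principle.** Let $m_0=\max(1,\|u_0\|_\infty)$ and $\Phi(z)=(|z|-m_0)_+^4$. Then $\Phi'F\le0$ and $(\Phi')^2=\frac43\Phi\Phi''$. Itô's formula gives
$$d\Phi(u)=\Big(\Phi'(u)(\Delta u+F(u))+\frac\sigma2\sum_{i\ge1}L_i^2\Phi(u)\Big)dt+\langle L\Phi(u),dY\rangle.$$
Integrate over $U$, and integrate each second-order term by parts once. Under $\mathbb P$, the drift of $\int_U\Phi(u)$ is at most
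$$\int_U\big(-\Phi''(u)|\nabla u|^2+C|\Phi'(u)||\nabla u|\big)\le C'\int_U\Phi(u).$$
So $e^{-C't}\int_U\Phi(u_t)$ is a nonnegative local supermartingale starting at $0$, and it vanishes. Thus $|u|\le m_0$ almost surely, under $\mathbb P$ and hence under $\mathbb P^f$.

**Step 2: the coefficients.** Since $X$ and $DX$ vanish on $\partial U$, we have $Lu\in C^{q-1}_\nu$ and $h\in C^{q-2}_\nu$. Step 1, the product inequality $\|vw\|_a\le C(\|v\|_\infty\|w\|_a+\|v\|_a\|w\|_\infty)$ and interpolation give, for every $\eta>0$,
$$\|F(u)\|_{q-2}\le C\|u\|_{q-2}\le\eta\|u\|_{q-1}+C_\eta.$$
Combine this with (6) and Leibniz's rule. For every random variable $\rho\in[0,1]$,
$$[\![\rho Lu_t]\!]_{q-1}\le C[\![\rho u_t]\!]_q,\qquad[\![\rho h_t]\!]_{q-2}\le C(\sigma+\eta)[\![\rho u_t]\!]_q+C_\eta. \tag{9}$$

**Step 3: Duhamel's formula.** For $s<t$ and $\Lambda\in\mathcal D_q\cup\mathcal D_{q-1}$, almost surely
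$$\Lambda u_t=\Lambda P_{t-s}u_s+\int_s^t\Lambda P_{t-\theta}h_\theta\,d\theta+\int_s^t\langle\Lambda P_{t-\theta}Lu_\theta,dY_\theta\rangle. \tag{10}$$
Indeed, testing (1) against the Neumann eigenfunctions gives this formula in $L^2(U)$, without $\Lambda$. Apply $\Lambda P_\kappa$, which is bounded on $L^2(U)$, and let $\kappa\downarrow0$. The functional $\Lambda$ is continuous on $C^{q-\varepsilon}$, and $P_\kappa u_t\to u_t$ in that space by (3) and compactness. The integrals converge by dominated convergence: (3) bounds their integrands pathwise by multiples of $(t-\theta)^{-1+\varepsilon/2}$ and $(t-\theta)^{-(1-\varepsilon)/2}$, respectively.

**Step 4: absorption.** For $\lambda\ge1$ and $R>\|u_0\|_q$, put
$$e_t=\exp\Big(-\lambda\int_0^t|\bar f|^2\Big),\qquad\tau=\inf\{t:\|u_t\|_q\ge R\},\qquad\rho_t=e_t\mathbf 1_{\{t\le\tau\}}.$$
Then $V=\sup_t[\![\rho_tu_t]\!]_q\le R$ is finite. Fix $t$ and $\Lambda\in\mathcal D_q$. For $s<t$ set
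$$g_s=\Lambda P_{t-s}(\rho_sLu_s),\qquad M_s=\int_0^s\langle g,dW\rangle,\qquad w_s=e_t/e_s.$$
Multiply (10), taken on $[0,t]$, by $e_t$. On $\{t\le\tau\}$ we obtain
$$\Lambda(\rho_tu_t)=e_t\Lambda P_tu_0+\int_0^tw_s\,\Lambda P_{t-s}(\rho_sh_s)\,ds+\int_0^tw_s\langle g_s,\bar f_s\rangle\,ds+\sqrt\sigma\,e_t\int_0^t\frac{dM_s}{e_s}.$$
Off this event the left side is zero. By Minkowski's inequality and (7)–(9), the variable $S=(\int_0^t|g_s|^2ds)^{1/2}$ satisfies
$$\|S\|_{L^p}^2\le\int_0^t\|g_s\|_{L^p}^2\,ds\le CV^2.$$
We now bound the four terms.

- The first is at most $C\|u_0\|_q$ in modulus, by (3).
- The second has $L^p$ norm at most $C(\sigma+\eta)V+C_\eta$, by (7)–(9) and $w\le1$.
- The third is at most $(2\lambda)^{-1/2}S$ in modulus, by Cauchy–Schwarz and $2\lambda\int_0^tw_s^2|\bar f_s|^2ds=1-w_0^2\le1$.
- The fourth equals $\sqrt\sigma\,(M_t-\int_0^tM_s\,dw_s)$, by integration by parts. Since $w$ is positive and increases to $1$, its modulus is at most $2\sqrt\sigma\sup_{s\le t}|M_s|$. By BDG, its $L^p$ norm is at most $C\sqrt\sigma\,\|S\|_{L^p}$.

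Taking the supremum over $\Lambda$ and $t$ gives
$$V\le C_\eta+C\big(\eta+\lambda^{-1/2}+\sqrt\sigma\big)V,$$
where $C$ does not depend on $\eta$, and neither constant depends on $\lambda,\sigma,R$ or $f$. Choose $\eta$, $\lambda$ and $\sigma_0$ so that the coefficient of $V$ is at most $\frac12$. Then $V\le2C_\eta$. Let $R\to\infty$ and use $e_t\ge e^{-\lambda(T+2N)}$. This proves $[\![u_t]\!]_q\le C_N$.

**Step 5: time increments.** Let $s<t$. We have $P_{t-s}u_s-u_s=\int_s^tP_{t-\theta}\Delta u_s\,d\theta$ and $\Delta u_s\in C^{q-2}_\nu$. Hence (10), (3) and (5) give
$$[\![u_t-u_s]\!]_{q-1}\le C\int_s^t\frac{[\![\Delta u_s+h_\theta]\!]_{q-2}}{(t-\theta)^{1/2}}\,d\theta+C_N\Big(\int_s^t[\![Lu_\theta]\!]_{q-1}^2\,d\theta\Big)^{1/2}.$$
By Step 4 and (9), the right side is at most $C_N(t-s)^{1/2}$. ∎

## 4. Proof of Theorem 1

We apply Lemma 2. Let $\mathcal R(v,f)$ be the $L^2((0,T)\times U)$ norm of the residual
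$$v_t-u_0-\int_0^t\big(\Delta v+F(v)+\langle Lv,\bar f\rangle\big)\,ds.$$
The zeros of $\mathcal R(\cdot,f)$ are exactly the solutions of (2) in $E$.

*Condition (i).* Suppose $v_j\to v$ in $E$ and $f_j\to f$ weakly in $S_N$. Since $r>2$, the functions $\Delta v_j$, $F(v_j)$ and $Lv_j$ converge uniformly. So the residuals converge pointwise and boundedly, and $\mathcal R$ is continuous.

If $z$ is the difference of two solutions of (2) in $C([0,T];C^2(\bar U))$, then $F'\le1$ gives
$$\frac12\frac d{dt}\int_Uz^2\le\int_U\big(-|\nabla z|^2+z^2+C|\bar f||z||\nabla z|\big)\le C|\bar f|^2\int_Uz^2.$$
Gronwall's lemma gives $z=0$.

*Condition (ii).* Choose $\max(r,q-\varepsilon)<r'<q'<q$ and $\gamma<\gamma'<\frac12$, and put $\kappa=(q'-r')/4$. By Arzelà–Ascoli and interpolation,
$$E'=C^\kappa([0,T];C^{r'}_\nu)\cap C^{\gamma'}([0,T];C^{q'-1})$$
embeds compactly in $E$. Fix a large $p$. Proposition 3 and (6) give
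$$\big\|\,\|u_t\|_{q'}\big\|_{L^p}\le C_N,\qquad\big\|\,\|u_t-u_s\|_{q'-1}\big\|_{L^p}\le C_N|t-s|^{1/2}.$$
Interpolating between these bounds gives $\big\|\,\|u_t-u_s\|_{r'}\big\|_{L^p}\le C_N|t-s|^{2\kappa}$. Kolmogorov's criterion in $t$ now yields $\mathbb E^f\|u^\sigma\|_{E'}\le C_N$.

In particular, $u^\sigma$ lies almost surely in a countable union of compact subsets of $E$. On each of them the topology of $E$ is that of uniform convergence, so $u^\sigma$ is Borel measurable in $E$.

Finally, by (1), the residual of $(u^\sigma,f)$ is
$$\frac\sigma2\int_0^t\sum_{i\ge1}L_i^2u\,ds+\sqrt\sigma\int_0^t\langle Lu,dW\rangle.$$
By Proposition 3 and Itô's isometry, its second moment at each $(t,x)$ is at most $C_N\sigma$. Hence $\mathbb E^f\mathcal R(u^\sigma,f)\le C_N\sqrt\sigma$. Lemma 2 applies and proves Theorem 1. ∎

## 5. Complement: the LDP for flows

The flow LDP [HR, Theorem 2.5] was not needed above, but it also follows from Lemma 2.

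**Proposition 4.** *Let $q>1$ and $0<r<q$ be non-integers, and let $0<\gamma<\frac12$. Let $\varphi^\sigma$ be the Itô or the Stratonovich flow of $X_\sigma$. Assume that $X$ is bounded in $C^q(\mathbb R^n;\ell^2)$ in the first case, and in $C^{q+1}(\mathbb R^n;\ell^2)$ in the second. Then $(\varphi^\sigma,X_\sigma)$ satisfies the LDP in $C^\gamma([0,T];C^r(\bar U;\mathbb R^n))^2$. The good rate function at $(\psi,\Xi)$ is the infimum of $J(f)$ over those $f$ for which*
$$\psi_t(x)=x+\int_0^t\langle X(s,\psi_s(x)),\bar f_s\rangle\,ds,\qquad\Xi_t(x)=\int_0^t\langle X(s,x),\bar f_s\rangle\,ds. \tag{11}$$

Taking $q=k+\alpha$ and $q=k-1+\alpha$, respectively, covers the spaces in [HR]. For the flow of $-X_\sigma$, change the sign of the first integral.

*Proof.* We have $d\varphi=\langle\tilde X(t,\varphi),dY\rangle$. Here $\tilde X=X$, except that in the Stratonovich case $\frac\sigma2\sum_{i\ge1}L_iX^{(i)}$ is added to $X^{(0)}$. In both cases $\tilde X$ is bounded in $C^q$. Write $q=m+\delta$. The flow is $C^m$ in $x$, and its derivatives solve the differentiated equations [K, §4.6].

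We use the usual moment induction, as in [K, BDM]. Fix $x\neq y$ in $\bar U$. In order of increasing $|\mu|\le m$, list first $\partial^\mu\varphi_t(x)$ and $\partial^\mu\varphi_t(y)$, and then their difference divided by $|x-y|$, or by $|x-y|^\delta$ if $|\mu|=m$. By the chain rule, each entry $z$ has a bounded initial value and satisfies
$$dz=\langle g,dY\rangle,\qquad|g|\le C|z|+\Pi,$$
where $\Pi$ is a polynomial in the moduli of earlier entries. Localization, (5) and Gronwall's lemma bound all moments of each entry in turn, uniformly in $t,x,y$, $\sigma\le1$ and $f\in\mathcal A_N$.

Applying (5) once more gives $[\![\varphi_t-\varphi_s]\!]_q\le C_N|t-s|^{1/2}$. The same bound for $X_\sigma$ is immediate from (5). By (6) and Kolmogorov's criterion, the pair has bounded expected norm in $E'=C^{\gamma'}([0,T];C^{q'})^2$, where $\gamma<\gamma'<\frac12$ and $r<q'<q$.

Let $\mathcal R$ be the $L^2((0,T)\times U)$ norm of the residuals in (11). As in Section 4, it is continuous and has expectation at most $C_N\sqrt\sigma$. Solutions of (11) are unique by Gronwall's lemma. Lemma 2 applies. ∎
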